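\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Which Three-Neutrino Models Can Predict $U_{e3}$?\\
A General Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three-neutrino models whose mass matrices depend rationally on free complex
couplings are classified, with no assumption about the flavor group or the
origin of the Majorana masses. Each model has a group of permutations of the
mass eigenstates under which its exact predictions are closed. It follows that
a realistic model predicts a number for $|U_{e3}|$ if and only if each lepton
mass matrix has a coupling-independent residual symmetry, one singling out the
electron and the other $\nu_3$. It is also proved that only three forms of the
neutrino mass matrix can explain the small solar splitting. The leading-order
possibilities for $U_{e3}$ are then determined, and the estimate
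$|U_{e3}|\gtrsim m_2/m_3$ is replaced by a sharp inequality.
\end{abstract}

\section{Introduction}

Models of neutrino mass are too numerous to be tested one at a time, so it is
important to know what whole classes of them can predict. Barr and Dorsner$^1$
sorted about a hundred models by the origin of the large atmospheric angle.
They listed three forms of the neutrino mass matrix that give a small solar
splitting,$^2$ and found four recurring patterns, $\alpha$ to $\delta$, for
$U_{e3}$. These were regularities of the published models, obtained by
estimates that neglect cancellations. Our aim is to obtain statements that
hold for every model of a large class, published or not. The classification is
given in section 2, and its consequences for $U_{e3}$ in section 3.

Later work has given complete answers under special hypotheses. Low$^3$
determined by a computer search which angles an abelian symmetry can fix.
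Domcke and Romanino$^4$ found all textures with a stable solar splitting,
assuming that the entries of the light neutrino mass matrix are independent.
Reyimuaji and Romanino$^5$ treated arbitrary groups, in the limit of unbroken
symmetry. A recent survey of predictive models is Ref.~6. We allow arbitrary
correlations among the entries, whether they come from a see-saw, from a
broken non-abelian symmetry or from unification.

The closest work on $U_{e3}$ concerns residual symmetries. Lam$^7$ showed that
a parameter-independent eigenvector of a mass matrix amounts to such a
symmetry. One such vector in each sector fixes an element of the mixing
matrix,$^8$ and the full mixing matrices obtainable from finite groups have
been classified.$^9$ Those works start from the symmetries or the
eigenvectors. Our main result, Theorem 4, is a converse, which to our knowledge
is new: the constancy of the single number $|U_{e3}|$ forces both symmetries to
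be present.

Let $L$ and $M=M^T$ be the mass matrices of the charged leptons and light
neutrinos. Let $\ell_\alpha$ and $n_i$ be unit eigenvectors of $L^\dagger L$
and $M^\dagger M$, with $Mn_i=m_i\bar n_i$. Then
$U_{\alpha i}=\ell_\alpha^\dagger n_i$. Three experimental facts$^{10}$ will be
used.

(1) The masses in each sector are distinct, and $m_e\neq0$. The electron is the
lightest charged lepton, and $\nu_3$ is the heaviest or the lightest neutrino.

(2) $|U_{e3}|$ is non-zero and smaller than every other $|U_{\alpha i}|$. At
$3\sigma$ it lies between $0.144$ and $0.155$, and the others exceed $0.25$.

(3) If $m_1=0$, then $m_{ee}=|\ell_e^TM\ell_e|\neq0$, because
$m_2|U_{e2}|^2>2.3$ meV and $m_3|U_{e3}|^2<1.3$ meV.

By a {\it model} we mean a pair $L(z)$, $M(z)$ of matrices whose entries are
rational functions of free complex couplings $z=(z_1,\dots,z_N)$, the kinetic
terms being canonical. The two matrices may share couplings. Clebsch
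coefficients and vacuum alignments enter as fixed numbers. This covers texture
zeros, Froggatt--Nielsen and flavon models, and see-saws $-N^TM_R^{-1}N$ with any
number of singlets. Only mass ratios matter below, so we clear denominators and
take $L$ and $M$ to be polynomial. A model is {\it realistic} if (1)--(3) hold
at some point $z_0$. A {\it prediction} is a relation that holds for all $z$
near $z_0$.

The definition leaves out models in which CP symmetry makes the couplings real,
and it leaves out non-holomorphic effects such as wave-function
renormalization. Our theorems concern the mass matrices before such effects are
included.

\section{Classification of models}

Call a mass eigenstate {\it fixed} if its direction in flavor space is
independent of $z$ near $z_0$. If $\nu_3$ is fixed, then $S^TMS=M$ for all $z$,
where $S=1-2n_3n_3^\dagger$. If the electron is fixed, then
$T=1-2\ell_e\ell_e^\dagger$ commutes with $L^\dagger L$ for all $z$. These are
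the residual symmetries. Every single mass matrix has symmetries of this form;
what matters is that $S$ and $T$ do not depend on the couplings. The classes are
\begin{equation}
\begin{array}{ll}
{\rm A} & \text{the electron and $\nu_3$ are both fixed}\\
{\rm B} & \text{$\nu_3$ is fixed and the electron is not}\\
{\rm C} & \text{the electron is fixed and $\nu_3$ is not}\\
{\rm D} & \text{neither is fixed.}
\end{array}
\end{equation}
This division is useful because a state that is not fixed is, as we shall show,
algebraically interchangeable with another state.

\medskip\noindent{\bf The exchange group}\medskip

For a polynomial $f$ write $\tilde f(w)=\overline{f(\bar w)}$. A dot between
vectors denotes the product without complex conjugation. We use two elementary
facts.

(P1) An analytic identity in $(z,w)$ that holds for $w=\bar z$ on an open set
holds for independent $z$ and $w$. This is the standard device of
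polarization.$^{11}$ It is applied to a discriminant in Ref.~4.

(P2) By unique factorization, a factor of a non-zero product $f(z)h(w)$ is again
such a product. In particular, if $k(z)$ is a polynomial vector and
$\tilde k(w)\cdot k(z)$ divides such a product, then
$|k(z')^\dagger k(z)|=|k(z')|\,|k(z)|$. The direction of $k$ is then constant.

Define
\begin{equation}
H_L=\tilde L(w)^TL(z),\qquad H_\nu=\tilde M(w)^TM(z).
\end{equation}
Near $(z_0,\bar z_0)$ their eigenvalues $\lambda_\alpha$ and $\lambda_i$ are
holomorphic, and at $w=\bar z$ they are the squared masses. Adjoin them to the
field $\mathbb C(z,w)$ of rational functions. The Galois group $G$ of this
extension permutes the roots of each characteristic polynomial, so
$G\subset S_3\times S_3$. We call it the {\it exchange group} of the model. A
state is {\it isolated} if $G$ leaves its label alone, that is, if its
eigenvalue is rational in $(z,w)$.

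\medskip\noindent{\bf Theorem 1.} {\it If a polynomial relation among the
squared masses and the $|U_{\alpha i}|^2$ is a prediction, so is the relation
obtained by permuting its labels with any $g\in G$.}\medskip

\noindent{\it Proof.} The spectral projectors are
\begin{equation}
P_\alpha=\prod_{\beta\neq\alpha}\frac{H_L-\lambda_\beta}{\lambda_\alpha-\lambda_\beta},
\qquad
P_i=\prod_{j\neq i}\frac{H_\nu-\lambda_j}{\lambda_i-\lambda_j},
\end{equation}
and $|U_{\alpha i}|^2={\rm Tr}\,P_\alpha P_i$ at $w=\bar z$. By (P1) the
prediction is an identity in the extension field. The automorphism $g$ fixes the
entries of $H_L$ and $H_\nu$, so it sends ${\rm Tr}\,P_\alpha P_i$ to
${\rm Tr}\,P_{g\alpha}P_{gi}$. Apply $g$ to the identity and set $w=\bar z$.
$\Box$

\medskip
The action of $S_3\times S_3$ on flavor observables by relabeling is
familiar.$^{12}$ Theorem 1 is a different statement. It selects a subgroup that
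depends on the model, and the permuted relation holds at the same couplings with
the same ordering of the masses.

\medskip\noindent{\bf Theorem 2.} {\it Let $Y(z)$ be a polynomial matrix with
$\det Y\not\equiv0$. Suppose that on an open set the largest or the smallest
eigenvalue of $Y^\dagger Y$ is a rational function $\lambda(z,\bar z)$. Then this
eigenvalue has an eigenvector independent of $z$.}\medskip

\noindent{\it Proof.} A rational root of a monic polynomial over
$\mathbb C[z,w]$ is a polynomial and divides the constant term. Here that term
is $\pm\det\tilde Y(w)\det Y(z)$. By (P2), $\lambda=f(z)h(w)$. The ratio
$h(\bar z)/\overline{f(z)}$ is antiholomorphic and positive, hence constant.
After rescaling $f$ we have $\lambda=|f|^2$.

The second step is the maximum principle for matrix functions.$^{13}$ Put
$B=Y/f$ if $\lambda$ is the largest eigenvalue, and $B=fY^{-1}$ if it is the
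smallest. Near a generic point $z'$ of the open set, $B$ is holomorphic and has
operator norm $1$. Choose unit vectors with $y^\dagger B(z')x=1$. The holomorphic
function $y^\dagger B(z)x$ has modulus at most $1$, so it equals $1$ identically.
Hence $Bx=y$ and $B^\dagger y=x$. The required eigenvector is $x$ in the first
case and $y$ in the second. $\Box$

\medskip
Conversely, the eigenvalue belonging to a constant eigenvector is a polynomial.
By fact (1), therefore, {\it the electron is fixed if and only if it is
isolated, and the same holds for $\nu_3$ when $\det M\not\equiv0$.}

Neither hypothesis of Theorem 2 can be dropped. Let $v$ be a free complex
vector. The singular matrix $vv^T$ has the rational top eigenvalue $|v|^4$, with
the moving eigenvector $\bar v$. For $z_1{\bf 1}+vv^T$ the middle eigenvalue is
$|z_1|^2$, with the moving eigenvector $v\times\bar v$.

\medskip\noindent{\bf The four classes}\medskip

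Take $\det M\not\equiv0$. In class A every element of $G$ leaves $U_{e3}$ in
place. In the other classes some element moves it, so a prediction for $U_{e3}$
is always accompanied by one for another entry. That entry is $U_{\mu3}$ or
$U_{\tau3}$ in class B, and $U_{e1}$ or $U_{e2}$ in class C. In class D both
labels are moved by $G$.

Pattern $\alpha'$ of Ref.~1 illustrates class B. Let $n_3=(0,s,c)$ be fixed, let
the $\tau$ decouple, and let the 1-2 block of $L$ be symmetric with
$L_{11}=0$.$^{14}$ The angle of this block obeys $\tan^2\theta=m_e/m_\mu$, so
\begin{equation}
m_\mu|U_{e3}|^2=m_e|U_{\mu3}|^2 .
\end{equation}
This relation is its own partner under $e\leftrightarrow\mu$. In class C the
typical examples have a diagonal $L$ and texture zeros in $M$, and the conditions
$\sum_im_i\bar U_{\alpha i}\bar U_{\beta i}=0$ are indeed symmetric in the
neutrino labels.

\medskip\noindent{\bf The forms that give a small solar splitting}\medskip

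Let the matrices also be convergent power series in a small parameter
$\epsilon$, with coefficients polynomial in $z$. Let $M_0(z)$ be the first
non-zero coefficient of $M$. The model explains the small solar splitting if
$\Delta m^2_{21}/\Delta m^2_{31}\to0$ as $\epsilon\to0$ on an open set of
couplings. Two masses of $M_0$ then coincide on that set.

\medskip\noindent{\bf Theorem 3.} {\it If two masses of $M_0(z)$ coincide on an
open set, then in some orthonormal basis independent of $z$ the matrix $M_0$ is
one of}
\begin{equation}
{\rm (a)}\;\; f\,vv^T,\qquad
{\rm (b)}\;\begin{pmatrix}0&f&h\\ f&0&0\\ h&0&0\end{pmatrix},\qquad
{\rm (c)}\;\begin{pmatrix}0&f&0\\ f&0&0\\ 0&0&h\end{pmatrix},
\end{equation}
{\it where $f$, $h$ and the vector $v$ are polynomial in $z$.}\medskip

\noindent{\it Proof.} Generic rank one gives (a), by unique factorization.

For generic rank two, factor the quadratic form locally as $M_0=uv^T+vu^T$, with
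$u$ and $v$ holomorphic. The non-zero masses are $|u||v|\pm|u^\dagger v|$, as
follows from Eq.~(\ref{takagi}) below, so $u^\dagger v=0$. By (P1),
$u(z')^\dagger v(z)=0$ for independent $z$ and $z'$. The values of $u$ and of $v$
thus span orthogonal subspaces of $\mathbb C^3$, and one of them is a line. Taking
it as the first axis gives (b).

For generic rank three, suppose first that the third mass differs from the other
two. A cubic with a double root has all its roots in its field of coefficients,
so the simple eigenvalue is rational. It is also the largest or the smallest. By
Theorem 2 its eigenvector is constant, and therefore $M_0=B\oplus h$ with
$B^\dagger B\propto{\bf 1}$. If all three masses coincide, put $B=M_0$ instead. In
both cases (P1) gives $\tilde B(w)^TB(z)\propto{\bf 1}$. Holding $w$ fixed shows
that $B(z)$ is a scalar function times a constant symmetric unitary matrix. All
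symmetric unitary matrices of one size are equivalent under unitary changes of
basis, and (c) follows. $\Box$

\medskip
Forms (a) and (b) are the first two forms of Ref.~1, and the third form there is
the case $|f|=|h|$ of (c). Forms (b) and (c) are the textures obtained in Ref.~4
for independent entries. Theorem 3 shows that correlations among the entries add
only the factorized form (a).

\section{Predictions for the parameter $U_{e3}$}

The possibilities are collected in the following table. Each is derived below.

\begin{center}
\begin{tabular}{l|l}
Behavior of $|U_{e3}|$ & Models in which it occurs\\ \hline
an exact number & class A, and no others\\ \hline
$C(m_e/m_\mu)^s$ exactly, $s\ge1/4$ & none with $\det M\not\equiv0$,\\
 & unless both sides are constant\\ \hline
tends to a number in $(0,1)$ & electron and $\nu_3$ both fixed in the limit\\ \hline
tends to zero & electron or $\nu_3$ fixed in the limit,\\
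 & or form (a) with shared couplings\\ \hline
at least $\kappa/\Delta$, Eq.~(\ref{floor}) & $\nu_3$ moved by a coupling absent from $L$
\end{tabular}
\end{center}

\medskip\noindent{\bf Exact predictions}

\medskip\noindent{\bf Theorem 4.} {\it A realistic model predicts a numerical
value for $|U_{e3}|$ if and only if it belongs to class A. The value is then
given by $|U_{e3}|^2=(1+{\rm Tr}\,ST)/4$.}\medskip

\noindent{\it Proof.} In class A the formula follows from the definitions of $S$
and $T$. Conversely, let $|U_{e3}|^2=c$ be a prediction. By Theorem 1,
$|U_{ge,g3}|^2=c$ for every $g\in G$. By fact (2), no other entry has this modulus
at $z_0$. So the electron and $\nu_3$ are both isolated. By Theorem 2 the electron
is fixed, and so is $\nu_3$ if $\det M\not\equiv0$.

If $\det M\equiv0$, the lightest neutrino is massless. When this is $\nu_3$, the
vector $n_3$ is parallel to a column $k(z)$ of the adjugate of $M$. Then
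$c|k|^2=|\ell_e^\dagger k|^2$, and $k$ has constant direction by (P1) and (P2). The
case $m_1\equiv0$ needs a longer argument, which is given at the end of this
section. $\Box$

\medskip
The symmetries $S$ and $T$ may be accidental, but they must be there. No
arrangement of texture zeros, Clebsch coefficients or see-saw correlations can
fix $|U_{e3}|$ without producing them. For $\det M\not\equiv0$ the proof does not
use $M=M^T$, so it also covers Dirac neutrinos.

Complex couplings are essential. Take $L$ diagonal, and build $M$ from a mixing
matrix with fixed $\theta_{13}$ and a free real $\theta_{23}$. Then $|U_{e3}|$ is
constant while $\nu_3$ moves. In a model with real couplings, Theorem 4 says that a
numerical prediction either comes from residual symmetries or is lost when the
couplings are made complex.

The same method restricts formulas in terms of masses, such as pattern
$\alpha''$ of Ref.~1.

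\medskip\noindent{\bf Corollary.} {\it Let a realistic model with
$\det M\not\equiv0$ reproduce the charged-lepton mass ratios at $z_0$ and give
$|U_{e3}|\ge0.144$ there. If it predicts $|U_{e3}|=C(m_e/m_\mu)^s$, with $C$
constant and $s\geq1/4$ rational, then $|U_{e3}|$ and $m_e/m_\mu$ are both
constant.}\medskip

\noindent{\it Proof.} A power of the relation is polynomial, so for $g\in G$
\begin{equation}
|U_{ge,g3}|=|U_{e3}|\left(\frac{m_{ge}}{m_{g\mu}}\,\frac{m_\mu}{m_e}\right)^s .
\end{equation}
If $g$ acts on the charged leptons as $\mu\leftrightarrow\tau$, the right side is
less than $|U_{e3}|$, contrary to fact (2). For any other non-trivial action, $g$
or $g^2$ makes the bracket at least $m_\tau/m_e$. The right side is then at least
$0.144\times3477^{1/4}>1$, contrary to unitarity. So $G$ acts trivially on the
charged leptons. Then $|U_{e,g3}|=|U_{e3}|$, which forces $g3=3$. By Theorem 2 the
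model is in class A. $\Box$

\medskip\noindent{\bf Predictions at leading order}\medskip

Most models make their predictions only as $\epsilon\to0$. We consider those that
explain both hierarchies, so that on an open set $m_e/m_\mu\to0$ and
$\Delta m^2_{21}/\Delta m^2_{31}\to0$. We leave aside the case in which all three
masses of $M_0$ are equal.

\medskip\noindent{\bf Theorem 5.} {\it In such a model, suppose that
$|U_{e3}|^2$ tends to a constant $c<1$. If $c>0$, the limiting directions of the
electron and of $\nu_3$ are both constant. If $c=0$, at least one of them is
constant, unless $M_0$ has form (a) and $L$ and $M$ share a coupling.}\medskip

\noindent{\it Proof.} The adjugate of $L$ has singular values $m_\mu m_\tau$,
$m_em_\tau$ and $m_em_\mu$. Its leading coefficient in $\epsilon$ therefore has
rank one. Any non-zero column $x(z)$ of that coefficient gives the limiting
direction of $\ell_e$. By Theorem 3 the limiting direction of $n_3$ is $\bar v$ in
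form (a), $k=(0,h,-f)$ in form (b), and $(0,0,1)$ in form (c).

Let $c>0$. In form (a) we have $|x\cdot v|^2=c|x|^2|v|^2$, and (P2) makes both
directions constant. In form (b) write $x=(x_1,x_\perp)$ and $D=x_2k_3-x_3k_2$.
Since $|x^\dagger k|^2=|x_\perp|^2|k|^2-|D|^2$, the condition is
\begin{equation}
|k|^2\left[(1-c)|x_\perp|^2-c|x_1|^2\right]=|D|^2 .
\end{equation}
If $D\not\equiv0$, then $k$ has constant direction by (P2). If $D\equiv0$, then
$x_\perp=t\,(k_2,k_3)$ with $t$ rational, and $(1-c)|t|^2|k|^2=c|x_1|^2$. Neither
side vanishes identically, since $x\not\equiv0$, so (P2) applies again. Thus
$n_3$ is constant in form (b), as it is in form (c). The condition now reads
$|n_3^\dagger x|^2=c|x|^2$, and $x$ has constant direction by (P2).

Let $c=0$. In form (c) there is nothing to prove. In form (b), (P1) shows that the
values of $x$ and of $k$ span orthogonal subspaces, so one of these is a line. In
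form (a) we have $x\cdot v=0$. If $x$ and $v$ depend on separate couplings, their
spans annihilate each other, and again one is a line. $\Box$

\medskip
The exception is real. For example, $x\cdot v=0$ holds identically if the vector
$v$ is also one of the two leading rows of $L$.

\medskip\noindent{\bf The size of $U_{e3}$}\medskip

Pattern $\alpha$ includes the estimate $|U_{e3}|\sim m_2/m_3$. It has been argued
to be a lower bound, in order of magnitude and barring cancellations, by
King$^{15}$ and by Lebed and Martin.$^{16}$ The following inequality is exact.

Let $z$ be one coupling that enters $M$ but not $L$. Under a change $\delta z$,
let $\delta n_3$ be the first-order change of $n_3$ orthogonal to itself, and put
$\delta U_{e3}=\ell_e^\dagger\delta n_3$. Let $\langle\;\rangle$ be the average
over the phase of $\delta z$.

\medskip\noindent{\bf Theorem 6.} {\it For every such coupling,
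$\langle|\delta U_{e3}|^2\rangle\ge\kappa^2\langle|\delta n_3|^2\rangle$, where}
\begin{equation}
\kappa=\cos\theta_{13}\sin\psi,\qquad
\sin2\psi=\frac{m_3(m_2-m_1)\sin2\theta_{12}}
{\sqrt{(m_1^2+m_3^2)(m_2^2+m_3^2)}},\qquad 0\le\psi\le\frac\pi4 .
\end{equation}
{\it For given masses and angles the constant cannot be improved.}\medskip

\noindent{\it Proof.} For $j=1,2$ put $X_j=n_j^T(\partial M/\partial z)n_3$.
Because $M$ is holomorphic and symmetric,
$n_j^\dagger\,\delta(M^\dagger M)\,n_3=m_jX_j\delta z+m_3\bar X_j\delta\bar z$.
Define $\tan\chi_j=m_j/m_3$ and $y_j=X_j\sqrt{m_j^2+m_3^2}/(m_3^2-m_j^2)$.
First-order perturbation theory gives
\begin{equation}
\delta n_3=\sum_{j=1,2}n_j\,(y_j\sin\chi_j\,\delta z+\bar y_j\cos\chi_j\,\delta\bar z).
\end{equation}
Hence $\langle|\delta n_3|^2\rangle=|y|^2|\delta z|^2$ and
$\langle|\delta U_{e3}|^2\rangle=|Wy|^2|\delta z|^2$, with
\begin{equation}
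W=\begin{pmatrix}U_{e1}\sin\chi_1&U_{e2}\sin\chi_2\\
\bar U_{e1}\cos\chi_1&\bar U_{e2}\cos\chi_2\end{pmatrix}.
\end{equation}
Now ${\rm Tr}\,W^\dagger W=\cos^2\theta_{13}$, and
\begin{equation}
|\det W|\ge|U_{e1}U_{e2}|\sin(\chi_2-\chi_1)=\tfrac12\cos^2\theta_{13}\sin2\psi .
\end{equation}
The smaller singular value of $W$ is therefore at least $\kappa$. Equality holds
when $U_{e1}/U_{e2}$ is real, and every $y$ is realized by some $M$ linear in $z$.
$\Box$

\medskip
Let $\Delta^2=\langle|\delta U_{e3}/U_{e3}|^2\rangle/\langle|\delta n_3|^2\rangle$.
Thus $\Delta$ is the fractional change of the complex number $U_{e3}$ per radian
of rotation of $\nu_3$, and it is large when $U_{e3}$ is small through a
cancellation. Theorem 6 says that
\begin{equation}\label{floor}
|U_{e3}|\ge\kappa/\Delta .
\end{equation}
For $m_1\ll m_2$ one has $\kappa\simeq\frac12\sin2\theta_{12}\,m_2/m_3$, and the
best-fit values of Ref.~10 give $\kappa=0.077$ at $m_1=0$. The theorem also shows
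what pattern $\beta$ requires. If $U_{e3}\equiv0$, no such coupling can move $\nu_3$
unless $m_3=0$, $m_1=m_2$ or $\sin2\theta_{12}=0$.

\medskip\noindent{\bf Proof of Theorem 4 for $m_1\equiv0$}\medskip

We know that $e\equiv\ell_e$ is constant, that $\lambda_3$ is a polynomial, and that
$|U_{e3}|^2=c>0$. It suffices to treat each complex line through $z_0$, so let $z$
be a single variable. We show that $\lambda_3=f(z)h(w)$. Then $\lambda_3=|f|^2$ as
before, and the second step of the proof of Theorem 2 shows that $\nu_3$ is fixed.
For the largest eigenvalue that step does not use the determinant.

Up to a meromorphic scalar factor, which we drop, $M=uv^T+vu^T$. Here $u$ and $v$
are holomorphic maps to $\mathbb{CP}^2$ from a compact Riemann surface $\Sigma$
that covers the $z$ sphere once or twice. Let their degrees be $d_u$ and $d_v$. On
$\Sigma\times\bar\Sigma$ define
\begin{equation}
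a=\tilde u\cdot u,\quad b=\tilde v\cdot v,\quad p=\tilde u\cdot v,\quad
q=\tilde v\cdot u,\quad \xi=e\cdot u,\quad \eta=e\cdot v .
\end{equation}
We call the points $w=\bar z$ {\it real}. The curves of constant $z$ or constant
$w$ are {\it fibers}, and all other irreducible curves are {\it mixed}. We must
show that $\lambda_3$ vanishes on no mixed curve.

At real points near $z_0$ put $\rho=|p|/\sqrt{ab}$, $\sigma=\rho a/p$ and
$l_\pm=u\pm\sigma v$. Direct substitution gives
\begin{equation}\label{takagi}
M=\frac{l_+l_+^T-l_-l_-^T}{2\sigma},\qquad l_-^\dagger l_+=0,\qquad
|l_\pm|^2=2a(1\pm\rho),\qquad|\sigma|^2=\frac ab .
\end{equation}
So $n_3\propto\bar l_+$, $n_2\propto\bar l_-$ and $\lambda_{3,2}=ab(1\pm\rho)^2$.
Since $\lambda_3-\lambda_2=4ab\rho$, the function $\rho$ extends meromorphically to
$\Sigma\times\bar\Sigma$, with $\rho^2=pq/ab$. The condition
$|e\cdot l_+|^2=c|l_+|^2$ becomes
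\begin{equation}\label{key}
2c(1+\rho)=\frac{\xi\tilde\xi}{a}+\frac{\eta\tilde\eta}{b}
+\rho\left(\frac{\tilde\xi\eta}{p}+\frac{\xi\tilde\eta}{q}\right).
\end{equation}

We have $p,q\not\equiv0$ by fact (1). We have $\xi,\eta\not\equiv0$ by fact (3),
since $m_{ee}=2|\xi\eta|$. Every fiber contains a real point, where $a,b>0$, so $a$
and $b$ vanish on no fiber.

Let $o_a,o_b,o_p,o_q$ be the orders of vanishing along a mixed curve. Then $\rho$
has order $o_\rho=(o_p+o_q-o_a-o_b)/2$. The six terms of Eq.~(\ref{key}) have
orders $0$, $o_\rho$, $-o_a$, $-o_b$, $o_\rho-o_p$ and $o_\rho-o_q$. The lowest
order must occur at least twice. This gives three rules:

(i) if $o_a=o_b=0$, then $o_p=o_q$;

(ii) if $o_b=0$, then $o_p+o_q\ge o_a$, so $\rho$ has no pole on the curve;

(iii) if $o_p=o_q=0$, then $o_a=o_b$.

\medskip\noindent{\it First case: $q/p$ has no zero or pole along any fiber.}
By (i), $q/p$ is holomorphic and non-zero near every real point. The same is then
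true of $\sigma$, since $\sigma^2=aq/bp$. Thus $e\cdot l_+$ is a continuous section
over $\Sigma$ of a line bundle of degree $d_u$. By analytic continuation
$|e\cdot l_+|^2=c|l_+|^2=2ca(1+\rho)$ at all real points. The section vanishes only
where $\rho=-1$, and there $u$ is parallel to $v$.

Near such a point choose a local coordinate $z$ and a normalization with
$v=u+z^mr$, where $r(0)$ is not parallel to $u(0)$. Expanding $\sigma^2=aq/bp$
about $\sigma=-1$ gives
\begin{equation}
\sigma=-1+z^m\frac{u^\dagger r}{a}+O(|z|^{m+1}),\qquad
l_+=-z^m\left(r-u\,\frac{u^\dagger r}{a}\right)+O(|z|^{m+1}).
\end{equation}
The vector in brackets is non-zero, and $|e\cdot l_+|=\sqrt c\,|l_+|$. So
$e\cdot l_+$ has winding number $m$ at this point. Summing over the zeros gives
$\sum m=d_u$. Interchanging $u$ and $v$ gives $\sum m=d_v$.

Along the fiber $z=0$, the expression
$ab(1-\rho^2)=(\tilde u\times\tilde v)\cdot(u\times v)$ vanishes to order at least
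$m$. So does $1+\rho$, because $1-\rho$ is close to $2$ near the real point. For
generic $w$, $\lambda_3=ab(1+\rho)^2$ is a holomorphic section of degree
$d_u+d_v=2\sum m$ in $z$. These fibers therefore account for all of its zeros, and
there is no mixed zero.

\medskip\noindent{\it Second case: $q/p$ has a zero or pole along a fiber.}
We show that this cannot happen. Using complex conjugation and
$u\leftrightarrow v$, assume that $q$ vanishes to higher order than $p$ along
$z=z_*$. Then $u(z_*)$ is orthogonal to all values of $v$. Choose a basis with
$u(z_*)=(0,0,1)$ and $v=(1,\zeta,0)$, where $\zeta$ is a meromorphic function and
$\zeta(z_*)=0$. Thus
\begin{equation}
b=1+\zeta\tilde\zeta,\qquad p=\tilde u_1+\tilde u_2\zeta,\qquad
q=u_1+u_2\tilde\zeta .
\end{equation}
Since $q\not\equiv0$, the map $u$ is not constant, so $a$ vanishes on some mixed
curve. If $\zeta$ were constant, $b$, $p$ and $q$ would have no mixed zeros,
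contrary to (ii). So $\zeta$ is not constant.

Suppose that $p$ or $q$ vanishes on a component of $b=0$. Then
$u_2\equiv\zeta u_1$, so $p=\tilde u_1b$, $q=u_1b$ and
$a=u_1\tilde u_1b+u_3\tilde u_3$. As $u_3\not\equiv0$, none of $b,p,q$ vanishes on a
mixed zero of $a$. This again contradicts (ii). Hence, by (iii), $a$ vanishes on
the whole curve $b=0$.

This means that the values of $u$ over a given $\zeta$ are orthogonal to its values
over $-1/\bar\zeta$. For generic $\zeta$ the two spans have equal dimension, which
must be one. So $u$ depends on $\zeta$ alone. Equation (\ref{key}) is linear in
$\rho$, and it determines $\rho$: otherwise it would hold for $-\rho$ too, giving
$|U_{e2}|=|U_{e3}|$, contrary to fact (2). So $\rho$ is rational in $\zeta$ and
$\tilde\zeta$. We may now take $\Sigma$ to be the $\zeta$ sphere, with $u$
polynomial.

By (ii) and (iii), the only pole of $\rho$ is a simple one on $b=0$. Also $\rho$
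vanishes on $\zeta=0$ and on $\tilde\zeta=0$. With $t=\zeta\tilde\zeta$ it follows
that $\rho=\gamma t/b$ for a real constant $\gamma\ne0$, and $pq=\gamma^2t^2a/b$.
Since $q$ vanishes to higher order than $p$ on $\zeta=0$, near the origin $q$ is
$\zeta^2$ times a non-vanishing function. Therefore $u_1$ has a zero of order
exactly two at $\zeta=0$, and $\varphi=u_2/u_1$ is regular there. Multiplying
Eq.~(\ref{key}) by $b$ gives
\begin{equation}\label{last}
2c\,[1+(1+\gamma)t]=\left(\eta+\gamma t\,\xi/q\right)
\left(\tilde\eta+\gamma t\,\tilde\xi/p\right).
\end{equation}

On $\zeta=0$ the second factor equals $\tilde\eta$. The first factor has a pole
there unless $\xi(0)=e_3=0$, so $e_3=0$. Then
$\xi/q=(e_1+e_2\varphi)/(1+\varphi\tilde\zeta)$ is regular at the origin, and
$\eta=e_1+e_2\zeta$. The terms of order $1$, $\zeta$ and $\zeta\tilde\zeta$ in
Eq.~(\ref{last}) give in turn $2c=|e_1|^2$, $e_2=0$ and $\gamma=1$. With these
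values Eq.~(\ref{last}) reduces to
\begin{equation}
\frac{\varphi}{\zeta}+\frac{\tilde\varphi}{\tilde\zeta}+2\varphi\tilde\varphi=1 .
\end{equation}
Differentiating with respect to both variables shows that $\varphi$ is constant.
The pole at $\zeta=0$ then forces $\varphi=0$, and the equation reads $0=1$. This
excludes the second case and completes the proof. $\Box$

\bigskip
To summarize, a model with free complex couplings has only two ways of saying
something exact about $U_{e3}$. Either $U_{e3}$ is tied to other entries of the
mixing matrix by the exchange group, or the electron and $\nu_3$ are both
isolated. When no neutrino is massless, the second alternative is precisely the
presence of two residual symmetries. Whatever the neutrino spectrum, a model that
accounts exactly for the measured value $|U_{e3}|\simeq0.15$ as a pure number must
possess those symmetries.

\section*{References}
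\begin{enumerate}
\item S.M. Barr and I. Dorsner, hep-ph/0003058.
\item These forms go back to earlier analyses cited in Ref.~1, among them
R. Barbieri, L.J. Hall, D. Smith, A. Strumia, and N. Weiner, hep-ph/9807235.
\item C.I. Low, hep-ph/0404017.
\item V. Domcke and A. Romanino, arXiv:1604.08879.
\item Y. Reyimuaji and A. Romanino, arXiv:1801.10530.
\item P.B. Denton, J. Gehrlein, and H. Truelson, arXiv:2606.05291.
\item C.S. Lam, hep-ph/0611017.
\item D. Hernandez and A.Yu. Smirnov, arXiv:1204.0445; L. Lavoura and
P.O. Ludl, arXiv:1401.5036.
\item R.M. Fonseca and W. Grimus, arXiv:1405.3678.
\item I. Esteban, M.C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler,
J.P. Pinheiro, and T. Schwetz (NuFIT 7.0), arXiv:2612.27390.
\item E. Calabi, {\it Ann. Math.} {\bf 58}, 1 (1953).
\item P.F. Harrison, D.R.J. Roythorne, and W.G. Scott, arXiv:0805.3440;
T.K. Kuo and S.H. Chiu, arXiv:1805.05600.
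\item A.A. Condori, arXiv:1901.07171.
\item S. Weinberg, {\it Trans. NY Acad. Sci.} {\bf 38}, 185 (1977); F. Wilczek
and A. Zee, {\it Phys. Lett.} {\bf B70}, 418 (1977); H. Fritzsch,
{\it Phys. Lett.} {\bf B70}, 436 (1977).
\item S.F. King, hep-ph/0204360.
\item R.F. Lebed and D.R. Martin, hep-ph/0312219.
\end{enumerate}

\end{document}
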